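\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\ck}{\mathscr{K}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\gve}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\PSS}{\mathrm{PSS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The elementary action selector]{The elementary action selector satisfies the triangle inequality and is not the PSS selector}
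\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbondandolo, Haug and Schlenk defined an action selector on closed or convex symplectically aspherical manifolds without using Floer homology. We prove that it can be computed with any one almost complex structure, satisfies the triangle inequality and the minimum formula, and descends to the Hamiltonian group. We also answer their question whether it equals the PSS selector. On every closed symplectically aspherical manifold of dimension at least four it does not, whatever the coefficient ring.
\end{abstract}

\maketitle

\section{Introduction}

The actions of the contractible 1-periodic orbits of a Hamiltonian system form a set that is hard to control as a whole. An action selector picks one of these numbers for each Hamiltonian, continuously in the Hamiltonian. This is enough for several rigidity theorems. Finer applications, such as spectral norms and partial quasi-states, also require good behaviour under composition of flows.

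Selectors on $\R^{2n}$ go back to Viterbo \cite{Vi} and Hofer--Zehnder \cite{HZ}. For symplectic manifolds $(M,\omega)$ with $[\omega]|_{\pi_2(M)}=0$, Floer homology provides the PSS selector $\sigma_{\PSS}$, due to Schwarz \cite{Sc} in the closed case and to Frauenfelder--Schlenk \cite{FS} in the convex case. In the same setting, Abbondandolo, Haug and Schlenk \cite{AHS} showed that the much simpler formula
\begin{equation}\label{e:A}
A(H)\,=\,\sup_{(K,J)}\ \min_{u\in\cu(K,J)}\ \lim_{s\to-\infty}\A_H(u(s))
\end{equation}
defines an action selector. Here $K$ is a deformation of $H$ parametrized by $s\in\R$, $J$ is a path of compatible almost complex structures, and $\cu(K,J)$ consists of the finite energy solutions of the associated Floer equation. Freezing one $s$-independent $J$ gives a selector $A_J\le A$.

They left open whether $A_J=A$, whether $A$ satisfies the triangle inequality and the minimum formula, and, outside Liouville domains and surfaces, whether $A$ depends only on the time-1 map. Our first result settles these four questions. The terminology is recalled in Section~\ref{s:not}.

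\begin{thm}\label{t:prop}
Let $(M,\omega)$ be a compact connected symplectically aspherical manifold, closed or convex.
\begin{enumerate}[\rm (i)]
\item $A_J=A$ for every $J$.
\item $A(G\#H)\ge A(G)+A(H)$ for all $G,H$.
\item If $H_1,\dots,H_N$ are supported in pairwise disjoint incompressible Liouville domains, then $A(H_1+\dots+H_N)=\min_i A(H_i)$.
\item Normalized Hamiltonians with the same time-1 map have the same value of $A$.
\end{enumerate}
\end{thm}

On closed manifolds $A\le\sigma_{\PSS}$, and Open Problem~7.5 of \cite{AHS} asks whether equality always holds. In spite of Theorem~\ref{t:prop}, it does not. Write $\sigma_R$ for the PSS selector with coefficients in a non-zero commutative unital ring $R$.

\begin{thm}\label{t:PSS}
Let $(M,\omega)$ be closed, connected and symplectically aspherical, with $\dim M\ge4$. Every Darboux ball in $M$ supports a Hamiltonian $H$ such that $A(H)<\sigma_R(H)$ for all $R$.
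\end{thm}

Theorem~\ref{t:PSS} is explained by torsion. The unit of integral Floer cohomology gives a selector $\sigma^*$ with $A\le\sigma^*\le\sigma_R$, and we make the second inequality strict. One might therefore hope that $A=\sigma^*$. This fails too, because $A$ detects the stable class of the Hopf map.

\begin{thm}\label{t:Hopf}
On every standard symplectic torus $\C^n/\Lambda$ with $n\ge4$ there is a Hamiltonian $H$ with $A(H)<\sigma^*(H)$.
\end{thm}

For $\sigma_{\PSS}$, properties (ii) and (iv) are due to Schwarz \cite{Sc}, and (iii) to Humili\`ere, Le Roux and Seyfaddini \cite{HLS}. We borrow the flat pair of pants from the first paper and the shrinking argument from the second. The closest relatives of $A$ are Connery-Grigg's PSS-image invariants \cite{CG}, which also optimize over auxiliary data but count only rigid curves, and the max-min invariants of Edtmair and Hutchings \cite{Ed,Hu}. That finite-dimensional minimax values depend on the coefficients is shown by an example of Laudenbach, see \cite{Wei}. Kawamoto and Shelukhin \cite{KS} found such a dependence for spectral invariants of complex projective spaces.

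Section~\ref{s:not} fixes the notation. In Section~\ref{s:large} we show that a much larger class of equations in \eqref{e:A} yields the same selector. This gives (i) and is the key to the rest of Theorem~\ref{t:prop}, proved in Section~\ref{s:tri}. Floer homology enters only in Section~\ref{s:PSS}, where we prove Theorems~\ref{t:PSS} and~\ref{t:Hopf}. Section~\ref{s:further} says what we leave undecided.

\medskip\noindent
{\bf Idea of the proofs.}
To prove the triangle inequality one would like to attach good deformations of $G$ and $H$ to the legs of a pair of pants. The resulting equation has the form $\partial_su+J\partial_tu=\nu(s,t,u)$, but $\nu$ is not a gradient, so this equation does not compete in \eqref{e:A}. Moreover, different legs may call for different almost complex structures.

We remove both obstacles by homogenization. Gradients that oscillate quickly in $s$ act like their Lie bracket, and sums of such brackets approximate every vector field. Quickly oscillating symplectic shears change the effective metric by a form of rank one, as Nash's corrugations do \cite{Na}, and finitely many such changes lead from any almost complex structure to any other. We only need to preserve the \emph{absence} of solutions of small action, so compactness is the only analytic input.

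For the counterexamples we use the toy model of \cite{AHS}, a compactly supported perturbation $f$ of an indefinite quadratic form. Consider a minimum of a Hamiltonian at which $k$ complex coordinates make almost a full turn in time one, while the others barely move. In a frame that makes the full turn, this minimum looks like a saddle of index $2k$. Perturbing it, we realize the Morse complex of $f$ as the bottom of a Floer complex. It then remains to choose $f$ with a suitable sublevel set.

\section{Notations, conventions and known results}\label{s:not}

We follow the conventions of \cite{AHS}. The manifold $(M,\omega)$ is compact and connected, and $[\omega]|_{\pi_2(M)}=0$. It is closed or convex. Convex means that an outward pointing Liouville vector field is given near $\partial M$. Set $\T=\R/\Z$ and $Z=\R\times\T$, with points $z=(s,t)$. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$, and $\ch(M)$ consists of the $H\in C^\infty(\T\times M)$ for which $X_H$ vanishes near $\partial M$. The action of a contractible loop $x$ with capping disc $\bar x$ is
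\[
\A_H(x)=\int_\D\bar x^*\omega+\int_\T H(t,x(t))\,dt,
\]
and $\spec(H)$ is the set of critical values of $\A_H$.

An almost complex structure $J$ is compatible if $g_J=\omega(J\cdot,\cdot)$ is a Riemannian metric. Then $JX_H=-\nabla H$. Near $\partial M$, all almost complex structures are required to be independent of $s$ and of contact type, as in \cite[\S4]{AHS}. Let $\ck(H)$ be the set of smooth paths $K(s,\cdot,\cdot)$ in $\ch(M)$ whose vector fields vanish on a common neighbourhood of $\partial M$, and that equal $H$ for $s\ll0$ and some $K^+$ for $s\gg0$. For $K\in\ck(H)$ and a path $J=\{J^s\}$ that is constant near either end, $\cu(K,J)$ is the set of solutions of
\[
\partial_su+J^s(u)\bigl(\partial_tu-X_K(s,t,u)\bigr)=0
\]
with contractible loops $u(s)$ and finite energy $E(u)=\int_Z|\partial_su|^2$. Solutions satisfy
\begin{equation}\label{e:energy}
\int_{[s_0,s_1]\times\T}|\partial_su|^2
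=\A_{K(s_0)}(u(s_0))-\A_{K(s_1)}(u(s_1))+\int_{[s_0,s_1]\times\T}(\partial_sK)(s,t,u).
\end{equation}
We write $a_H^-(u)=\lim_{s\to-\infty}\A_H(u(s))$. On a half-line where $K=H$, this limit is the supremum of $\A_H(u(s))$. The supremum in \eqref{e:A} runs over all these pairs $(K,J)$.

A Hamiltonian is normalized if it has mean zero at all times (closed case) or vanishes near a chosen component of $\partial M$ (convex case). A Liouville domain $U\subset M$ is incompressible if $\pi_1(U)\to\pi_1(M)$ is injective. We use the following facts from \cite{AHS}.

\begin{enumerate}[(F1)]
\item The function $a_H^-$ attains its minimum on $\cu(K,J)$. As $s\to-\infty$, the loop $u(s)$ approaches the set of 1-periodic orbits of action $a_H^-(u)$. Solutions of uniformly bounded energy on domains exhausting $Z$ have a $C^\infty_{\loc}$-convergent subsequence. (Propositions 2.1, 2.2 and 4.2, and \S3.1.)
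\item $A(H)$ lies in $\spec(H)$, a compact set with empty interior. The map $A$ is monotone and 1-Lipschitz for the sup-norm, and $A(H+r)=A(H)+\int_\T r$ for functions $r$ of time. If $H\le0$ and $H\ne0$, then $A(H)<0$. (Lemma 5.1 and Propositions 3.2 and 5.4.)
\item For normalized $H$, the number $A(H)$ depends only on the homotopy class of the path $\phi_H^t$ with fixed ends, and $\spec(H)$ depends only on $\phi_H^1$. (Lemmas 5.7 and 5.8.)
\item Let $H$ be supported in a disjoint union $U$ of incompressible Liouville domains, with Liouville flow $\varphi^\tau$. For $\tau\le0$, the function $H^\tau=e^\tau H\circ\varphi^{-\tau}$, supported in $U^\tau=\varphi^\tau(U)$, satisfies $A(H^\tau)=e^\tau A(H)$. (Lemma 5.5.)
\end{enumerate}

By (F2) and (F3), $A$ is invariant under reparametrization of time. It is thus defined for Hamiltonians on $[0,1]\times M$, such as the generator $(G\#H)_t=G_t+H_t\circ(\phi_G^t)^{-1}$ of $\phi_G^t\circ\phi_H^t$.

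\section{Larger deformation spaces}\label{s:large}

Fix $H\in\ch(M)$ and an $s$-independent almost complex structure $J$. Norms and gradients refer to $g_J$. Fix also a smooth non-increasing function $\beta$ with $\beta(s)=1$ for $s\le0$ and $\beta(s)=0$ for $s\ge1$. In this section, \emph{compact support} means compact support in $Z\times\Int M$.

\subsection{The definition}
Call an endomorphism $B$ of $T_xM$ \emph{tame} if $\omega(B\xi,\xi)>0$ for $\xi\ne0$, and \emph{positive} if $g_B:=\omega(B\cdot,\cdot)$ is an inner product. Every inner product is $g_B$ for a unique $B$. Both classes are convex and invariant under $B\mapsto B^\dagger:=-B^{-1}$. A tame endomorphism has no real eigenvalue.

\begin{defn}
A \emph{datum} for $H$ is a pair $D=(B,\nu)$, where $B(z,x)$ is a tame endomorphism of $T_xM$ and $\nu(z,x)\in T_xM$, both smooth on $Z\times M$, such that $B-J$ and $\nu-\beta JX_H$ have compact support. It is \emph{positive} if $B$ is positive. Let $\cu(D)$ be the set of smooth solutions $u\colon Z\to M$ of
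\begin{equation}\label{e:gen}
\partial_su+B(z,u)\,\partial_tu=\nu(z,u)
\end{equation}
with $E(u)<\infty$. We say that $D$ \emph{clears} $c\in\R$ if $a_H^-(u)>c$ for all $u\in\cu(D)$.
\end{defn}

Each $u\in\cu(D)$ is $J$-holomorphic for large $s$ and so extends over $s=+\infty$. Hence its loops are contractible, and $\A_0(u(s))$ decreases to $0$ for large $s$. If $K\in\ck(H)$ and $K^+=0$, then $(J,JX_K)$ is a datum whose solution set is $\cu(K,J)$. The goal of this section is the following result.

\begin{prop}[\bf Flexibility]\label{p:flex}
For $c\in\R$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $c<A(H)$.
\item Some positive datum for $H$ clears $c$.
\item There is $K\in\ck(H)$ with $K^+=0$ such that $(J,JX_K)$ clears $c$.
\end{enumerate}
\end{prop}

\subsection{Compactness}
We need a compactness statement that involves no derivatives of the coefficients. In the convex case, local arguments are carried out in $M$ with a collar attached.

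\begin{lem}\label{l:comp}
Let $D_k=(B_k,\nu_k)$ be data that agree with $(J,\beta JX_H)$ for $|s|\ge S$, where $S\ge1$. Assume that $|B_k|+|\nu_k|\le C$ and $\omega(B_k\xi,\xi)\ge|\xi|^2/C$. Let $u_k\in\cu(D_k)$ satisfy $a_H^-(u_k)\le c$. Then a subsequence converges locally uniformly and weakly in $W^{1,2}_{\loc}$ to a locally H\"older continuous map $u$. This map is smooth on $\{|s|>S\}$, has finite energy, and satisfies $a_H^-(u)\le c$.
\end{lem}

\begin{proof}
Write $v=u_k$, and let $C$ denote various constants independent of $k$. By \eqref{e:gen} we have $-\omega(\partial_sv,\partial_tv)=\omega(B_k\partial_tv,\partial_tv)-\omega(\nu_k,\partial_tv)$ and $|\partial_sv|\le C(1+|\partial_tv|)$. Therefore
\begin{equation}\label{e:qr}
|dv|^2\le C\bigl(1-\omega(\partial_sv,\partial_tv)\bigr).
\end{equation}
For $r\ge S$,
\[
-\int_{[-r,r]\times\T}v^*\omega=\A_0(v(-r))-\A_0(v(r))\le c+\|H\|_\infty .
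\]
So $dv$ is bounded in $L^2$ on compact sets. By \eqref{e:energy}, the energy of $v$ on $\{|s|\ge S\}$ equals $a_H^-(v)-\A_H(v(-S))+\A_0(v(S))$. This is at most $c+\|H\|_\infty+2S$, since $\omega(\partial_sv,\partial_tv)\le1$ by \eqref{e:qr}. Thus $E(v)\le C$.

Let $z$ vary in a compact set. For $r\le\frac14$ let $\Delta_r$ be the disc of radius $r$ about $z$, let $e(r)=\int_{\Delta_r}|dv|^2$, and let $\ell(r)$ be the length of $v|_{\partial\Delta_r}$. Then $\ell(r)^2\le2\pi re'(r)$. We claim that
\[
\Bigl|\int_{\Delta_r}v^*\omega\Bigr|\le C\ell(r)^2 .
\]
If $\ell(r)$ is below a fixed threshold, the boundary loop lies in a small ball and bounds a disc of area at most $C\ell(r)^2$ there. By asphericity this disc has the same symplectic area as $v|_{\Delta_r}$. If $\ell(r)$ is above the threshold, the claim follows from $e(\frac14)\le C$.

With \eqref{e:qr} we get $\kappa\,e(r)\le r^2+re'(r)$ for a uniform $\kappa\in(0,1)$, that is, $(r^{-\kappa}e)'\ge-r^{1-\kappa}$. Integrating from $r$ to $\frac14$ gives $e(r)\le Cr^\kappa$. By Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo}, the $u_k$ are locally bounded in $C^{0,\kappa/2}$. This yields the subsequence. On $\{|s|>S\}$ all $u_k$ solve the same Floer equation, so the convergence there is in $C^\infty_{\loc}$. Hence $\A_H(u(s))\le c$ for $s<-S$. The energy of $u$ is finite by weak lower semicontinuity.
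\end{proof}

\begin{lem}[\bf Stability]\label{l:stab}
Suppose that $D=(B,\nu)$ clears $c$. Then $D_k=(B_k,\nu_k)$ clears $c$ for all large integers $k$ in each of the following cases.
\begin{enumerate}[\rm (i)]
\item $D_k\to D$ uniformly, and $D_k=D$ outside a fixed bounded range of $s$.
\item $B_k(z,x)=\widetilde B(ks,z,x)$ and $\nu_k=\nu$, where $\int_\T\widetilde B\,d\theta=B$.
\item $B_k^\dagger(z,x)=\widetilde B(kt,z,x)$ and $\nu_k=B_kB^{-1}\nu$, where $\int_\T\widetilde B\,d\theta=B^\dagger$.
\end{enumerate}
Here $\widetilde B(\theta,z,x)$, $\theta\in\T$, is a smooth family of tame endomorphisms that equals $J$ for $(z,x)$ outside a compact subset of $Z\times\Int M$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{l:comp} gives, along a subsequence, solutions $u_k\to u$ with $a_H^-(u)\le c$. It suffices to show that $u$ solves \eqref{e:gen} almost everywhere. Indeed, \eqref{e:gen} is then a linear elliptic system for $u$ with H\"older coefficients. By Schauder theory and bootstrapping $u$ is smooth, contradicting that $D$ clears $c$.

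We work on a small square that $u$ and all $u_k$ with $k$ large map into one chart. Since $B(z,u_k)\to B(z,u)$ uniformly, $B(z,u_k)\partial_tu_k$ converges weakly to $B(z,u)\partial_tu$. This settles (i). For (ii), put $W=\widetilde B-B$. We must show that
\[
I_k=\int\varphi\,W(ks,z,u_k)\,\partial_tu_k\longrightarrow0
\]
for every test function $\varphi$. Let $w$ be a smooth map uniformly close to $u$. Up to an error of at most $C\|u_k-w\|_\infty$, with $C$ independent of $k$ and $w$, the number $I_k$ equals
\[
\int\varphi\,W(ks,z,w)\,\partial_tu_k=-\int\partial_t\bigl(\varphi\,W(ks,z,w)\bigr)\,u_k .
\]
The first factor on the right is bounded and tends weakly to zero, because $W$ has mean zero in $\theta$. The second converges uniformly. So $\limsup|I_k|\le C\|u-w\|_\infty$, which is arbitrarily small.

In case (iii) the equation for $u_k$ reads $\partial_tu_k-\widetilde B(kt,z,u_k)\partial_su_k=(B^{-1}\nu)(z,u_k)$. The same argument applies with $s$ and $t$ exchanged.
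\end{proof}

Let $\Psi=\{\Psi_z\}$ be a smooth family of diffeomorphisms of $M$ with compact support. The map $z\mapsto\Psi_z(v(z))$ solves \eqref{e:gen} if and only if $v$ solves the equation given by
\begin{equation}\label{e:gauge}
\Psi^*(B,\nu):=\Bigl(\Psi^*B,\ \Psi^*\nu-d\Psi^{-1}\partial_s\Psi-(\Psi^*B)\,d\Psi^{-1}\partial_t\Psi\Bigr).
\end{equation}
The two maps agree for large $|s|$. So if $\Psi^*B$ is tame, $(B,\nu)$ and $\Psi^*(B,\nu)$ clear the same numbers.

\subsection{Changing the principal part}

\begin{lem}\label{l:nash}
Let $(B',\nu')$ be a positive datum that clears $c$. Let $B$ be a smooth family of positive endomorphisms such that $B-J$ has compact support. If $g_{B'}\ge g_B$ everywhere, or $g_{(B')^\dagger}\ge g_{B^\dagger}$ everywhere, then some datum $(B,\nu)$ clears $c$.
\end{lem}

\begin{proof}
Assume first that $g_{B'}\ge g_B$. The difference is a uniform limit of finite sums of forms $\rho^2\,df\otimes df$, where $\rho$ is a smooth function of $(z,x)$ with compact support, $f\in C^\infty(M)$, and $df\ne0$ on the support of $\rho$. To see this, take a fine partition of unity consisting of squares, freeze the coefficients of the form in a chart around each piece, and write each constant semidefinite form as a sum of squares of linear forms. By Lemma~\ref{l:stab}~(i) and induction on the number of summands, we may assume that
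\[
g_{B'}=g_B+\rho^2\,df\otimes df .
\]
Put $b=\rho\sqrt{2/g_B(X_f,X_f)}$, extended by zero. For $\delta>0$ and $\theta\in\T$ put $\phi=f/\delta+2\pi\theta$. For fixed $(\theta,z)$, let $\Psi_{\theta,z}$ be the time-1 map of the autonomous Hamiltonian $F=\delta^2b\cos\phi$ on $M$. Its vector field is
\[
X_F=-\delta\,b\sin\phi\,X_f+\delta^2\cos\phi\,X_b .
\]
Since $df(X_f)=0$, both $X_F$ and $d\phi(X_F)$ are $O(\delta)$. Thus the base point and the phase $\phi$ move by $O(\delta)$ in time one. In local coordinates $DX_F=-b\cos\phi\,N+O(\delta)$, where $N\xi=df(\xi)X_f$ and $N^2=0$. Integrating the linearized flow gives
\[
d\Psi_{\theta,z}=\id-\,b\cos\phi\,N+O(\delta),
\]
uniformly in $(\theta,z,x)$. As $\Psi_{\theta,z}$ is symplectic, $\widetilde B=\Psi_{\theta,z}^*B$ is positive, with metric $\Psi_{\theta,z}^*g_B$. Its mean satisfies
\[
\int_\T g_{\widetilde B}\,d\theta=g_B+\tfrac12b^2g_B(N\cdot,N\cdot)+O(\delta)=g_{B'}+O(\delta).
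\]
By Lemma~\ref{l:stab}~(i), $(\int_\T\widetilde B\,d\theta,\nu')$ clears $c$ for some small $\delta$. Fix this $\delta$. By Lemma~\ref{l:stab}~(ii), $(\Psi^*B,\nu')$ clears $c$, where $\Psi_z=\Psi_{ks,z}$ and $k$ is large. Solving \eqref{e:gauge} for $\nu$, we write this datum as $\Psi^*(B,\nu)$. Then $(B,\nu)$ clears $c$.

In the second case, apply the same construction to $B^\dagger$ and $(B')^\dagger$. Since $(\Psi^*B)^\dagger=\Psi^*(B^\dagger)$, we conclude with $\Psi_z=\Psi_{kt,z}$ and Lemma~\ref{l:stab}~(iii).
\end{proof}

\subsection{Changing the term of order zero}
The next proof uses the classical appearance of Lie brackets in the averaging of ordinary differential equations \cite{KJ}. Iterated brackets of gradients span all vector fields by \cite{KMP}. We only need an approximate statement, which we check directly.

\begin{lem}\label{l:bracket}
If a datum $(J,\nu)$ clears $c$, then so does $(J,JX_K)$ for some $K\in\ck(H)$ with $K^+=0$.
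\end{lem}

\begin{proof}
Gradients of local coordinates form a frame. So $\nu-\beta JX_H$ is a finite sum of fields $b_1b_2|\nabla f|^2\nabla f$, where $f\in C^\infty(M)$ and $b_1,b_2$ are functions of $(z,x)$ with compact support. With the convention $[V,W]=DW\cdot V-DV\cdot W$, differentiation in $x$ gives
\[
\bigl[\nabla\bigl(\delta^{3/2}b_1\cos(f/\delta)\bigr),\ \nabla\bigl(\delta^{3/2}b_2\sin(f/\delta)\bigr)\bigr]=b_1b_2|\nabla f|^2\nabla f+O(\delta).
\]
By Lemma~\ref{l:stab}~(i) we may thus assume that $\nu-\beta JX_H$ is a finite sum of brackets $[V,W]$ of gradients of functions with compact support. We remove these one at a time, by proving the following claim: if $(J,\nu_0+[V,W])$ clears $c$, then so does $(J,\nu_0+\nabla F)$ for some $F$ with compact support. After finitely many steps the second entry is $\beta JX_H+\nabla F=JX_{\beta H-F}$, as required.

For the claim, set $\theta=s/\delta^2$ and
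\[
Y=\sqrt2\,(\sin\theta\,V-\cos\theta\,W),\qquad Y'=\sqrt2\,(\cos\theta\,V+\sin\theta\,W).
\]
Then $Y'$ is the gradient of a function with compact support, and $[Y,Y']=2[V,W]$. For fixed $z$ let $\varphi_z^r$ be the flow of $Y(z,\cdot)$, and put $\Psi_z=\varphi_z^\delta$. Uniformly in $(z,x)$ we have $\Psi^*J=J+O(\delta)$, $\partial_t\Psi=O(\delta)$, and
\begin{align*}
\Psi^*(\nu_0+\delta^{-1}Y')&=\nu_0+\delta^{-1}Y'+[Y,Y']+O(\delta),\\
d\Psi^{-1}\partial_s\Psi=\int_0^\delta(\varphi_z^r)^*\bigl(\delta^{-2}Y'+O(1)\bigr)\,dr&=\delta^{-1}Y'+\tfrac12[Y,Y']+O(\delta).
\end{align*}
By \eqref{e:gauge}, $\Psi^*(J,\nu_0+\delta^{-1}Y')=(J,\nu_0+[V,W])+O(\delta)$. For small $\delta$ this is a datum that clears $c$, by Lemma~\ref{l:stab}~(i). Hence $(J,\nu_0+\delta^{-1}Y')$ clears $c$.
\end{proof}

\subsection{Independence of the almost complex structure}

\begin{proof}[Proof of Proposition~\ref{p:flex} and of Theorem~\ref{t:prop}~{\rm (i)}]
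(a)$\Rightarrow$(b). Choose $(K,J')$ with $a_H^->c$ on $\cu(K,J')$. In the convex case we first arrange that $J'=J$ near $\partial M$. For this we alter $J'$, among $s$-independent structures of contact type, inside a thin collar on which $X_K=0$. By the maximum principle \cite[Lemma 4.1]{AHS}, non-constant solutions avoid this collar both before and after the change. So $\cu(K,J')$ is unaffected.

For large $T$, put $K_T=\beta(s-T)K$. Let $J_T$ be a path that equals $J'$ for $|s|\le T$, and equals $J$ for $|s|\ge T+1$ and near $\partial M$. Then $(J_T,J_TX_{K_T})$ is a positive datum. Suppose that for arbitrarily large $T$ it has a solution $u_T$ with $a_H^-(u_T)\le c$. By \eqref{e:energy} the energies are bounded, and $\A_H(u_T(s))\le c$ on a fixed half-line where $K=H$. By (F1) a subsequence converges to some $u\in\cu(K,J')$ with $a_H^-(u)\le c$, a contradiction.

(b)$\Rightarrow$(c). Let $(B,\nu)$ be a positive datum that clears $c$. Choose a smooth function $\lambda\colon Z\times M\to(0,1]$ such that $1-\lambda$ has compact support and $\lambda g_J\le g_B$. By the first case of Lemma~\ref{l:nash}, some $(\lambda J,\nu_1)$ clears $c$. Since $(\lambda J)^\dagger=\lambda^{-1}J$ and $J^\dagger=J$, the second case shows that some $(J,\nu_2)$ clears $c$. Now apply Lemma~\ref{l:bracket}.

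Finally, (c) and (F1) give $c<A_J(H)\le A(H)$. This proves (c)$\Rightarrow$(a), and also shows that $c<A(H)$ implies $c<A_J(H)$. Hence $A_J=A$.
\end{proof}

\section{The triangle inequality and its consequences}\label{s:tri}

\subsection{The triangle inequality}

\begin{proof}[Proof of Theorem~\ref{t:prop}~{\rm (ii)}]
Reparametrize $H$ so that it is supported in $0<t<\frac12$. Let $\rho\colon\T\to\T$ be a smooth map of degree one that equals $0$ near $[0,\frac12]$. The Hamiltonian
\[
L(t,x)=H(t,x)+\rho'(t)\,G(\rho(t),x)
\]
generates the concatenation of the two flows. So $A(L)=A(G\#H)$ by (F2) and (F3).

Let $z_0=(0,\frac34)$ and $P=Z\setminus\{z_0\}$. Near $z_0$ we use the holomorphic coordinates $\psi(s',t')=z_0+e^{-2\pi(s'+it')}$, $s'\ge1$. Choose a smooth map $\vartheta\colon P\to\T$ with
\[
\vartheta=0\ \text{ on }\{0\le t\le\tfrac12\}\cup\{s\ge1\},\qquad
\vartheta=\rho(t)\ \text{ on }\{s\le-1\},\qquad
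\vartheta\circ\psi=t' .
\]
It exists because the remaining region is an annulus, and the degrees prescribed on its two boundary circles agree. Consider the 1-form
\[
\alpha=H(t,\cdot)\,dt+G(\vartheta,\cdot)\,d\vartheta
\]
on $P$, with values in $C^\infty(M)$. On the three ends it equals $L\,dt$, $H\,dt$ and $G\,dt'$.

Let $a<A(H)$ and $b<A(G)$. Proposition~\ref{p:flex}~(c) provides deformations $K_H$ and $K_G$ that clear $a$ and $b$ with the same $J$, and that vanish for large $s$. After a translation they equal $H$ and $G$ for $s\le0$. For $T>1$, replace $\alpha$ by $K_H(s-T,t,\cdot)\,dt$ on $\{s\ge T\}$ and by $K_G(s'-T,t',\cdot)\,dt'$ on $\{s'\ge T\}$. The new form extends by zero over $z_0$. Write it as $F\,ds+K\,dt$, and consider the equation
\begin{equation}\label{e:pants}
\partial_su-X_F+J(\partial_tu-X_K)=0,
\end{equation}
which keeps its form under holomorphic changes of coordinates. It is the equation of the positive datum $(J,X_F+JX_K)$ for $L$. By Proposition~\ref{p:flex} this datum does not clear $A(L)$. So there is a solution $u_T$ with $a_L^-(u_T)\le A(L)$. The maps
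\[
v_T(s,t)=u_T(s+T,t),\qquad w_T(s,t)=u_T(\psi(s+T,t)),\qquad s\ge1-T,
\]
solve the Floer equations of $K_H$ and $K_G$.

For $1-T\le r\le0$, let $P_{T,r}$ be $P$ without the ends $\{s>T+r\}$ and $\{s'>T+r\}$. There the form is still $\alpha$, and locally only one of its two summands is present. In particular $X_F$ and $X_K$ are proportional, and \eqref{e:pants} gives
\[
|\partial_su-X_F|^2\,ds\wedge dt=-\omega(\partial_su-X_F,\partial_tu-X_K)\,ds\wedge dt=-u^*\omega-d\bigl(\alpha(u)\bigr),
\]
where $\alpha(u)$ is the real 1-form obtained by evaluating $\alpha$ along $u$. By Stokes' theorem and asphericity,
\begin{equation}\label{e:stokes}
\int_{P_{T,r}}|\partial_su_T-X_F|^2+\A_H(v_T(r))+\A_G(w_T(r))=a_L^-(u_T)\le A(L).
\end{equation}
Taking $r=1-T$ and using \eqref{e:energy}, we see that the energies of $v_T$ and $w_T$ are bounded. Along a sequence $T\to\infty$ these maps converge to $v\in\cu(K_H,J)$ and $w\in\cu(K_G,J)$. In \eqref{e:stokes} let first $T\to\infty$ and then $r\to-\infty$. We find
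\begin{equation}\label{e:sum}
a_H^-(v)+a_G^-(w)\le A(L),\qquad a_H^-(v)>a,\qquad a_G^-(w)>b .
\end{equation}
Since $a<A(H)$ and $b<A(G)$ were arbitrary, the inequality follows.
\end{proof}

\subsection{The minimum formula}

\begin{proof}[Proof of Theorem~\ref{t:prop}~{\rm (iii)}]
By induction it suffices to treat two Hamiltonians $H_1,H_2$ supported in disjoint sets $U_1,U_2$, each a disjoint union of incompressible Liouville domains. By the monotonicity lemma there is $\hbar>0$ with the following property: a non-constant $J$-holomorphic curve without boundary that is proper in the open collar $\Int U_1\setminus U_1^{-1}$ and meets $\partial U_1^{-1/2}$ has energy at least $\hbar$.

Choose $\gve\in(0,\hbar)$ and functions $F_i\colon M\to[0,\gve]$ that equal $\gve$ on $U_i^{-2}$, vanish outside $U_i^{-1}$, and have no other critical values. For small $\gve$ we can arrange that $\lambda F_i$ has only constant 1-periodic orbits for $0\le\lambda\le1$. By (F4) we may assume that $H_i$ is supported in $U_i^{-2}$ and that $|H_i|\le\gve$.

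By (F2), $A(F_1+F_2)$ lies in $\{0,\gve\}$ and is less than $\gve$. So it vanishes, and $A\le0$ on all Hamiltonians below $F_1+F_2$. Now $\spec(H_1+\lambda F_2)=\spec(H_1)\cup\{\lambda\gve\}$, and the non-positive part of this set does not depend on $\lambda$. As it has empty interior, $A(H_1+\lambda F_2)$ is constant. Hence $A(H_1+H_2)\le A(H_1+F_2)=A(H_1)$. By symmetry,
\[
A(H_1+H_2)\le\min\{A(H_1),A(H_2)\}\le0 .
\]

Suppose that some $a$ lies strictly between the first two numbers. Run the previous proof with $H=H_1$, $G=H_2$ and $b=a$. Then $-\gve\le A(L)=A(H_1+H_2)<a<0$. By \eqref{e:sum}, both $a_H^-(v)$ and $a_G^-(w)$ are negative. Orbits of non-zero action lie in the sets $U_i^{-2}$. By (F1) we can therefore fix $r\ll0$, and then $T$ large, such that
\[
v_T(r)\subset\Int U_1^{-1},\qquad w_T(r)\subset\Int U_2^{-1},
\]
and both loops have action greater than $a$. Since $a_L^-(u_T)<0$, also $u_T(s)\subset U_1^{-1}\cup U_2^{-1}$ for $s\ll0$. The surface $P_{T,r}$ is connected, so its image under $u_T$ crosses the collar. The part that is mapped to the collar is $J$-holomorphic and proper. By \eqref{e:stokes}, $\hbar\le A(L)-2a<-a<\gve$, a contradiction.
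\end{proof}

\subsection{Path independence}

\begin{proof}[Proof of Theorem~\ref{t:prop}~{\rm (iv)}]
This follows from (ii), as noted in \cite[\S5.3]{AHS}. Let $G,H$ be normalized with $\phi_G^1=\phi_H^1$, and let $L$ be the normalized generator of the loop $(\phi_G^t)^{-1}\circ\phi_H^t$. By (F3), $\spec(L)=\{0\}$, so $A(L)=0$. Hence $A(H)=A(G\#L)\ge A(G)$. Now exchange $G$ and $H$.
\end{proof}

\section{Comparison with the PSS selector}\label{s:PSS}

From now on $M$ is closed, of dimension $2n$.

\subsection{Homological selectors}
For non-degenerate $H$, let $\CF(H)$ be the integral Floer complex of contractible orbits, and let $\CF^{<a}(H)$ be the subcomplex generated by the orbits of action less than $a$. We shall not need a grading. The PSS isomorphism \cite{PSS,Sc} identifies the homology and cohomology of $\CF(H)$ with those of $M$. Set
\begin{align*}
\sigma_R(H)&=\inf\{a\mid [\mathrm{pt}]\in H_0(M;R)\text{ comes from }H_*(\CF^{<a}(H);R)\},\\
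\sigma^*(H)&=\sup\{a\mid 1\in H^0(M;\Z)\text{ restricts to zero in }H^*(\CF^{<a}(H);\Z)\}.
\end{align*}
These functions are 1-Lipschitz for the sup-norm and so extend to all $H$. They take values in $\spec(H)$, and they equal $\min H$ for $C^2$-small autonomous $H$. The next lemma is a variant of \cite[Proposition 7.4]{AHS}.

\begin{lem}\label{l:order}
$A\le\sigma^*\le\sigma_R$ for every $R$.
\end{lem}

\begin{proof}
The second inequality holds because the class $1$ evaluates to $1\in R$ on the point class. For the first, we may assume by continuity that $(H,J)$ is regular \cite{FHS}. Let $c<A(H)$, and take $K$ as in Proposition~\ref{p:flex}~(c). By Lemma~\ref{l:stab}~(i) we may take $K$ generic. The class $1$ is represented by the cocycle that counts the rigid elements of $\cu(K,J)$ with a given negative asymptote. This cocycle vanishes on $\CF^{<c}(H)$.
\end{proof}

\subsection{Realizing the toy model}\label{ss:toy}
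Fix $1\le k<n$, and write $x=(x_1,x_2)\in\C^k\times\C^{n-k}$. Let
\[
q(x)=|x_2|^2-|x_1|^2,\qquad f=q+h,\qquad h\in C_c^\infty(\C^n).
\]
We assume that $f$ is Morse--Smale for the Euclidean metric, which holds for generic $h$. Write $f^a=\{f<a\}$, and $f^{-\infty}$ for this set when $a$ is very negative. Then $f^{-\infty}\simeq S^{2k-1}$. Let $\mu$ and $\mu^*$ be dual generators of its integral homology and cohomology in degree $2k-1$, and set
\begin{align*}
c_R(f)&=\inf\{a\mid \mu\text{ vanishes in }H_{2k-1}(f^a;R)\},\\
c^*(f)&=\sup\{a\mid \mu^*\text{ extends to a class in }H^{2k-1}(f^a;\Z)\}.
\end{align*}

Choose $\gve\in(0,1)$ with
\begin{equation}\label{e:eps}
\gve\,\|D^2f\|_\infty<2\pi,
\end{equation}
and put $Q=\pi|x_1|^2+\gve q=(\pi-\gve)|x_1|^2+\gve|x_2|^2$. Take $m>0$ so small that the ellipsoid $\{Q\le2m\}$ lies in a given Darboux ball of $M$. Let $\chi$ be a smooth function with $\chi(r)=r-m$ for $r\le m/2$, with $0<\chi'\le1$ for $r<2m$, and with $\chi=0$ for $r\ge2m$. Let $\Theta_t(x)=(e^{-2\pi it}x_1,x_2)$ be the Hamiltonian flow of $\pi|x_1|^2$. For small $\delta>0$ define Hamiltonians on $M$ by
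\[
H_0=\chi\circ Q,\qquad H_\delta(t,x)=H_0(x)+\gve\delta^2\,h(\Theta_t^{-1}x/\delta).
\]
Put $f_\delta(x)=\delta^2f(x/\delta)$, which also satisfies \eqref{e:eps}. On $V=\{Q\le m/2\}$ the function $H_\delta$ agrees with
\[
\widehat H_\delta(t,x)=-m+\pi|x_1|^2+\gve f_\delta(\Theta_t^{-1}x),\qquad x\in\C^n .
\]
A loop $v=\sum_jv_je^{2\pi ijt}$ in $\C^n$ has $\A_0(v)=\pi\sum_jj|v_j|^2$. It follows that
\begin{equation}\label{e:rot}
\A_{\widehat H_\delta}(\Theta_tv)=-m+\A_0(v)+\gve\int_\T f_\delta(v)\,dt .
\end{equation}

\begin{prop}[\bf Realization]\label{p:toy}
For all sufficiently small $\delta>0$ and all $R$,
\[
\sigma_R(H_\delta)=-m+\gve\delta^2c_R(f),\qquad \sigma^*(H_\delta)=-m+\gve\delta^2c^*(f).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Periodic orbits.}
Let $0<\lambda\le1$. On $\{Q<2m\}$, the flow of $\lambda H_0$ rotates each coordinate by a non-zero angle smaller than $2\pi$ in time one. So its only 1-periodic orbit there is the origin, and $\spec(\lambda H_0)=\{-\lambda m,0\}$. For small $\lambda$ we have $\sigma_\Z(\lambda H_0)=-\lambda m$. By continuity,
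\begin{equation}\label{e:H0}
\sigma_\Z(H_0)=-m .
\end{equation}

Outside a round ball of radius $O(\delta)$ the flows of $H_\delta$ and $H_0$ agree, and both preserve this ball. Inside it, the flow of $H_\delta$ is $\Theta_t\circ\phi^t_{\gve f_\delta}$. By \eqref{e:eps} and Wirtinger's inequality, all 1-periodic orbits of $\gve f_\delta$ are constant. Hence the orbits of $H_\delta$ are the constant ones outside $\{Q<2m\}$, of action zero, and the loops $\Theta_tp$ for the critical points $p$ of $f_\delta$. The latter are non-degenerate by \eqref{e:eps}, and have action $-m+\gve f_\delta(p)=-m+O(\delta^2)$. We call them \emph{low}.

An arbitrarily $C^2$-small perturbation supported outside $\{Q\le m\}$ makes $H_\delta$ non-degenerate and keeps the other actions close to zero. By continuity it suffices to prove the formulas for such perturbations, for which we keep the name $H_\delta$. The low orbits then generate $C:=\CF^{<-m/2}(H_\delta)$.

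\emph{Step 2: Trajectories.}
Take an almost complex structure that equals $-i$ on $V$. For small $\delta$, all Floer trajectories between low orbits lie in $V$. Otherwise there are trajectories $u_\delta$, for a sequence $\delta\to0$, with energy $O(\delta^2)$ and with $u_\delta(0)$ meeting $\partial V$. Since $X_{H_\delta}\to X_{H_0}$ uniformly, the H\"older estimate in the proof of Lemma~\ref{l:comp} gives a locally uniform limit. This limit is independent of $s$ and is a 1-periodic orbit of $H_0$ meeting $\partial V$. By Step~1 there is no such orbit.

We now argue as Salamon and Zehnder do for small autonomous Hamiltonians \cite{SZ}. Writing a trajectory in $V$ as $u=\Theta_tv$, we get
\[
\partial_sv-i\partial_tv+\gve\nabla f_\delta(v)=0 .
\]
On maps $\xi$ with mean zero on every circle, $\partial_s-i\partial_t\colon W^{1,2}\to L^2$ is invertible, and $\|\partial_s\xi-i\partial_t\xi\|_{L^2}\ge2\pi\|\xi\|_{L^2}$ by Fourier analysis. The map $\xi=\partial_tv$ decays exponentially and solves $\partial_s\xi-i\partial_t\xi+\gve D^2f_\delta(v)\xi=0$. By \eqref{e:eps} it vanishes. So $v$ is a negative gradient line of $\gve f_\delta$. Conversely, all gradient lines between critical points lie within distance $O(\delta)$ of the origin and give Floer trajectories.

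By the same estimate, the linearized operator at $v$ is the direct sum of the Morse operator on $t$-independent maps and an invertible operator. These trajectories are therefore regular, and the others become regular after a small $t$-dependent perturbation of $J$ outside $V$.

The signs agree as well. Conjugation by $\Theta_t$ and the above splitting are compatible with linear gluing, so the Floer orientations induce a coherent orientation of the Morse operators. On a trivial bundle, the operators with given asymptotics form a convex set, and two coherent orientations differ only by signs of the generators; see \cite{FH,Sc93}. Thus $C$ is isomorphic to the integral Morse complex of $f$, with the level $a$ corresponding to the action $-m+\gve\delta^2a$.

\emph{Step 3: The point class.}
By Step~2, $H_*(C)=H_{2k}(\C^n,f^{-\infty})\cong\Z$. By \eqref{e:H0} and continuity, $\sigma_\Z(H_\delta)<-m/2$, so the point class comes from $H_*(C)$. Being primitive, it is the image of a generator. Consequently $H_*(C;R)\cong R$ maps isomorphically onto $H_0(M;R)$ for every $R$, and the class $1$ restricts to a generator of $H^*(C;\Z)\cong\Z$.

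By the exact sequences of the pair $(f^a,f^{-\infty})$, the generator of $H_{2k}(\C^n,f^{-\infty};R)$ comes from this pair exactly when $\mu$ vanishes in $H_{2k-1}(f^a;R)$. Likewise, the generator of $H^{2k}(\C^n,f^{-\infty};\Z)$ restricts to zero on this pair exactly when $\mu^*$ extends over $f^a$. Both formulas follow.
\end{proof}

We can prescribe a sublevel set of $f$ rather freely. Let $Y\subset\C^n$ be a compact semialgebraic set, and put $X=\{q\le-1\}\cup Y$. Being closed and semialgebraic, $X$ is a retract of an open neighbourhood $N$. Let $h\le0$ have compact support in $N$ and be so negative on $Y$ that $q+h\le-4$ there. Then $\{q+h\le-1\}\subset N$. After a small generic perturbation we obtain a Morse--Smale function $f$ with
\begin{equation}\label{e:sandwich}
\{q\le-4\}\cup Y\subset f^{-3},\qquad f^{-2}\subset N .
\end{equation}

\subsection{Torsion}

\begin{proof}[Proof of Theorem~\ref{t:PSS}]
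Take $k=1$. Let $Y'$ be the 2-complex of the presentation $\langle\alpha,e\mid\alpha^2e^{-4}\rangle$, with an annulus attached along the loop $\alpha$. In the basis $e,\ \alpha-2e$ we have $H_1(Y')=\Z\oplus\Z/2$ and $\alpha=(2,1)$.

Map $Y'$ piecewise linearly to $\C^n$ as follows. The annulus goes homeomorphically to the region of $\C\times\{0\}$ between the squares of side $\frac12$ and $4$ centred at the origin, with $\alpha$ going to the inner square. The rest goes to the open unit ball, in general position. Since $2n\ge4$, this map is injective except for finitely many double points. Up to homotopy, its image $Y$ is therefore the wedge of $Y'$ with some number $l$ of circles.

The open unit ball misses $\{q\le-1\}$, so $X$ deformation retracts onto $Y$. The outer square lies in $\{q\le-4\}$ and represents $\mu$. Hence
\[
H_1(X)=H_1(Y)=\Z\oplus\Z/2\oplus\Z^l,\qquad \mu=(2,1,0).
\]
Choose $f$ as in \eqref{e:sandwich}. Every homomorphism $H_1(Y)\to\Z$ is even on $\mu$. So $\mu^*$ does not extend over $f^{-3}$, and $c^*(f)\le-3$.

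On the other hand, $(2,1,0)$ is non-zero in $H_1(X;R)=R\oplus R/2R\oplus R^l$ for every $R$: if $2=0$ in $R$, then its second component is $1\in R$. Using the retraction $N\to X$, we see that $\mu$ is non-zero in $H_1(f^{-2};R)$. So $c_R(f)\ge-2$. By Lemma~\ref{l:order} and Proposition~\ref{p:toy},
\[
A(H_\delta)\le\sigma^*(H_\delta)\le-m-3\gve\delta^2<-m-2\gve\delta^2\le\sigma_R(H_\delta).\qedhere
\]
\end{proof}

\begin{rem}
For a prime $p$, the relation $\alpha e^{-p}$ gives in the same way a Hamiltonian $H$ with $\sigma_{\Z/p}(H)<\sigma_R(H)$ for every field $R$ of characteristic different from $p$. So in dimension at least four the PSS selector itself always depends on the field.
\end{rem}

\subsection{The Hopf map}
Here no homological upper bound for $A$ can help. We use a linking argument in the spirit of \cite[Chapter 3]{HZ}, with the Leray--Schauder degree replaced by a stable homotopy class, as in \cite{Sv}. Proposition~\ref{p:flex} makes this possible, since it allows us to work with the constant complex structure.

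\begin{proof}[Proof of Theorem~\ref{t:Hopf}]
Take $k=2$, the standard chart of $M=\C^n/\Lambda$ at the origin, and $J=-i$. Let $\eta\colon\C^2\to\R^3$ be the Hopf map, extended homogeneously so that $|\eta(w)|=|w|$. Identify $\R^3\times\R$ isometrically with $\C^2$, and define $\gamma=(\gamma_1,\gamma_2)\colon\C^2\times\R\to\C^2\times\C^{n-2}$ by
\[
\gamma_1(w,r)=(\eta(w),r),\qquad \gamma_2(w,r)=(w/2,0).
\]
This is an injective homogeneous semialgebraic map, and $q(\gamma(w,r))=-\frac34|w|^2-r^2$. Let $Y=\gamma(\{q\circ\gamma\ge-4\})$, and choose $f$ as in \eqref{e:sandwich}. The space $X$ is obtained from $\{q\le-1\}\simeq S^3$ by attaching one 5-cell. So $\mu^*$ extends over $X$, and hence over $N$. By Proposition~\ref{p:toy}, the Hamiltonian $H=H_\delta$ satisfies $\sigma^*(H)\ge-m-2\gve\delta^2$. We shall prove that
\[
A(H)\le c:=-m-3\gve\delta^2 .
\]

\emph{Step 1: Loops of small action.}
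We lift Hamiltonians to $\C^n$ without changing their names. For small $\delta$ we have $H\le\widehat H_\delta$ on $\C^n$. On $\{Q\le2m\}$ this follows from $\chi(r)\le r-m$, and elsewhere from $H\le0\le Q-m$. Moreover, $f_\delta\circ\gamma\le-3\delta^2$ by \eqref{e:sandwich} and homogeneity.

Let $y\in\C^2\times\R$, and let $v^-$ be a loop with only negative Fourier modes. Since $v^-$ has mean zero, \eqref{e:rot}, Taylor's formula and \eqref{e:eps} give
\begin{equation}\label{e:link}
\A_H\bigl(\Theta_t(\gamma(y)+v^-)\bigr)\le-m+\gve f_\delta(\gamma(y))-\bigl(\pi-\tfrac\gve2\|D^2f\|_\infty\bigr)\|v^-\|_{L^2}^2\le c .
\end{equation}

\emph{Step 2: Half-cylinders that start at such loops.}
Let $K\in\ck(H)$ with $K^+=0$, and let $T$ be large. Identify $[-T,\infty)\times\T$ with the punctured closed unit disc by $\zeta=e^{2\pi(-s-T+it)}$. Floer's equation becomes
\[
\partial_{\bar\zeta}u=g(\zeta,u),\qquad g=(g_1,g_2)=\nabla K/(4\pi\bar\zeta).
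\]
The map $g$ vanishes near $\zeta=0$ and is $\Lambda$-periodic in $u$, so it is smooth and bounded. The Cauchy transform
\[
(\mathscr C\varphi)(\zeta)=\frac1\pi\int_\D\frac{\varphi(\zeta')}{\zeta-\zeta'}\,d^2\zeta'
\]
is a right inverse of $\partial_{\bar\zeta}$. It is a compact operator on $\mathscr E=C^0(\D,\C^n)$ with H\"older continuous values, and it takes H\"older continuous maps to $C^1$ maps on the closed disc. The boundary loop of $\mathscr C\varphi$ has only negative Fourier modes, and the coefficient of $\zeta^{-1}$ is $\frac1\pi\int_\D\varphi$.

For $(y,\xi)\in(\C^2\times\R)\times\mathscr E$, put $u=(0,\gamma_2(y))+\xi$ and
\[
\Phi(y,\xi)=\Bigl(\frac1\pi\int_\D g_1(\cdot,u),\ \mathscr Cg(\cdot,u)\Bigr)\in\C^2\times\mathscr E .
\]
We claim that the equation
\begin{equation}\label{e:fix}
(\gamma_1(y),\xi)=\Phi(y,\xi)
\end{equation}
has a solution. The map $\Phi$ is continuous with relatively compact image. So it is a uniform limit of bounded continuous maps $\Phi_j$ with values in $\C^2\times\mathscr E_j$, where $\mathscr E_j\subset\mathscr E$ is finite dimensional. On a large sphere in $(\C^2\times\R)\times\mathscr E_j$, the map $(\gamma_1(y),\xi)-\Phi_j(y,\xi)$ is homotopic through non-vanishing maps to $(\gamma_1(y),\xi)$. The latter is an iterated suspension of the Hopf map, and so is not null-homotopic. Hence $(\gamma_1(y_j),\xi_j)=\Phi_j(y_j,\xi_j)$ for some $(y_j,\xi_j)$. Since $\gamma_1$ is proper and the image of $\Phi$ is relatively compact, a subsequence converges to a solution of \eqref{e:fix}.

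The corresponding map $u_T$ solves Floer's equation and is $C^1$ up to the boundary. By \eqref{e:fix}, the first component of its boundary loop is $\gamma_1(y)e^{-2\pi it}$ plus modes of order at most $-2$. The second is $\gamma_2(y)$ plus negative modes. So the boundary loop has the form $\Theta_t(\gamma(y)+v^-)$, and $\A_H(u_T(-T))\le c$ by \eqref{e:link}.

\emph{Step 3: The limit.}
By \eqref{e:energy} the $u_T$ have bounded energy, and $\A_H(u_T(s))\le c$ for all $s\ge-T$ in a fixed half-line where $K=H$. By (F1), a subsequence of their projections to $M$ converges to some $u\in\cu(K,J)$ with $a_H^-(u)\le c$. Thus no such $(J,JX_K)$ clears $c$. By Proposition~\ref{p:flex}, $A(H)\le c$.
\end{proof}

\section{Further directions and open problems}\label{s:further}

Theorem~\ref{t:prop} holds in all dimensions, but our counterexamples need $n\ge2$, and we do not compare $A$ with $\sigma_{\PSS}$ on surfaces. Nor do we know whether $A=\sigma^*$ in dimensions four and six.

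The proof of Theorem~\ref{t:Hopf} uses the Hopf map only through the fact that all its suspensions are essential. This suggests that the right counterpart of $A$ in Floer theory is defined by stable cohomotopy. We have not proved such an identification. On tori, where the action functional has a finite-dimensional reduction, the question can be put as follows.

\begin{open}
Is $A(H)$ the highest level below which the unit class restricts to zero in the stable cohomotopy of the sublevel sets of a finite-dimensional reduction of $\A_H$?
\end{open}

A natural approach would be to extend Proposition~\ref{p:flex} to terms $\nu$ that depend on the whole loop $u(s)$, and not only on the point $u(s,t)$.

\begin{thebibliography}{99}

\bibitem{AHS} A. Abbondandolo, C. Haug and F. Schlenk, \emph{A simple construction of an action selector on aspherical symplectic manifolds}, arXiv:1902.00731.

\bibitem{CG} D. Connery-Grigg, \emph{Hamiltonian Floer theory on surfaces: Linking, positively transverse foliations and spectral invariants}, arXiv:2102.11231.

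\bibitem{Ed} O. Edtmair, \emph{An elementary alternative to PFH spectral invariants}, arXiv:2207.12553.

\bibitem{FH} A. Floer and H. Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. 212 (1993), 13--38.

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{FS} U. Frauenfelder and F. Schlenk, \emph{Hamiltonian dynamics on convex symplectic manifolds}, Israel J. Math. 159 (2007), 1--56.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{HLS} V. Humili\`ere, F. Le Roux and S. Seyfaddini, \emph{Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces}, arXiv:1502.03834.

\bibitem{Hu} M. Hutchings, \emph{Elementary spectral invariants and three-dimensional Reeb dynamics}, arXiv:2605.12958.

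\bibitem{KS} Y. Kawamoto and E. Shelukhin, \emph{Spectral invariants over the integers}, arXiv:2310.19033.

\bibitem{KMP} B. Kazandjian, O. Mohsen and E. Pozzoli, \emph{The Lie algebra generated by gradient vector fields}, arXiv:2607.26890.

\bibitem{KJ} J. Kurzweil and J. Jarn\'{\i}k, \emph{Limit processes in ordinary differential equations}, Z. Angew. Math. Phys. 38 (1987), 241--256.

\bibitem{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.

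\bibitem{Sc93} M. Schwarz, \emph{Morse homology}, Birkh\"auser, 1993.

\bibitem{Sc} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem{Sv} A. S. \v{S}varc, \emph{On the homotopic topology of Banach spaces}, Dokl. Akad. Nauk SSSR 154 (1964), 61--63.

\bibitem{Vi} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\bibitem{Wei} Q. Wei, \emph{Subtleties of the minimax selector}, Enseign. Math. (2) 59 (2013), 209--224.

\end{thebibliography}

\end{document}
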